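\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\conv}{conv}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\title[Severi inequalities in non-maximal Albanese dimension]{On Severi inequalities for Gorenstein varieties of non-maximal Albanese dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a morphism from an $n$-fold $X$ to an abelian variety, with image of dimension $a\geq 1$ and fibers of dimension $e\geq 2$. Suppose that $K_X$ is Cartier, nef and $f$-ample. Barja's inequality gives $K_X^n\geq a!\,h^0_f(K_X)$, where $h^0_f$ is the continuous rank. For even $e$ we prove
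$$K_X^n\geq \Big(1+\frac1{e+1}+\cdots+\frac1{(e+1)^a}\Big)\,a!\,h^0_f(K_X).$$
Equality is attained by log canonical varieties for every $a$ and every even $e$, and by canonically polarized manifolds when $a=1$. For odd $e$ we obtain the factor $2^{a+1}/(2^a+1)$, which is asymptotically optimal for log canonical varieties as $e\to\infty$.
\end{abstract}
\maketitle

\section{Introduction}

The geography of irregular varieties asks how a map to an abelian variety constrains the numerical invariants of the canonical divisor. The model result is the Severi inequality $K^2\geq 4\chi(\cO)$ for minimal surfaces of maximal Albanese dimension. Its sharp analogue is known in every dimension when the Albanese map is generically finite. Much less is known when the fibers have large dimension, and finding Severi type inequalities for general irregular varieties is the first question of Jiang \cite[\S1]{Ji}. We work over $\mathbb C$.

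Let us fix the invariants. Let $X$ be a normal projective $n$-fold and $f\colon X\to A$ a morphism to an abelian variety. Put $a:=\dim f(X)$ and $e:=n-a$, and let $F$ be a connected component of a general fiber of $f$. The {\it continuous rank} of $K_X$ is
$$h^0_f(K_X):=\min\{h^0(X,\cO_X(K_X)\otimes f^*\alpha)\mid \alpha\in\Pic^0(A)\}.$$
Consider all pairs $(X,f)$ with given $a$ and $e$ such that $K_X$ is Cartier, nef and $f$-ample, and $h^0_f(K_X)>0$. The best constants in the Severi inequality are
\begin{align*}
s_{a,e}&:=\inf\Big\{\frac{K_X^n}{a!\,h^0_f(K_X)}\ \Big|\ X\text{ is log canonical}\Big\},\\
s^{\rm can}_{a,e}&:=\inf\Big\{\frac{K_X^n}{a!\,h^0_f(K_X)}\ \Big|\ X\text{ is canonical}\Big\}.
\end{align*}
Smooth or Gorenstein minimal varieties of general type enter the second class through their canonical models.

The following is known for minimal varieties of general type.
\begin{itemize}
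\item[$\circ$] If $e=0$, then $K_X^n\geq 2\,n!\,h^0_f(K_X)$, and this is sharp. It is due to Pardini \cite{Pa} for surfaces, and to Barja \cite{Ba} and Zhang \cite{Zh} in general.
\item[$\circ$] If $K_X$ is Cartier, then $K_X^n\geq a!\,h^0_f(K_X)$ for every $e$, by Barja \cite[Main Theorem (iii)]{Ba}.
\item[$\circ$] If the canonical map of $F$ is generically finite, then $K_X^n\geq 2\,a!\,h^0_f(K_X)$, by Jiang \cite{Ji}. His paper also gives bounds that depend on birational invariants of $F$.
\item[$\circ$] Irregular threefolds satisfy the sharp inequality $K_X^3\geq\frac43\chi(\omega_X)$, by Hu--Zhang \cite{HZ2}.
\end{itemize}

Write
$$\gamma_a(t):=1+\frac1t+\cdots+\frac1{t^a},\qquad \kappa_a:=\frac{2^{a+1}}{2^a+1}.$$
Our main result determines $s_{a,e}$ whenever $e$ is even.

\begin{thm}\label{main}
Let $a\geq1$ and $e\geq2$ be integers.
\begin{itemize}
\item[(1)] If $e$ is even, then $s_{a,e}=\gamma_a(e+1)$.
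\item[(2)] If $e$ is even, then $s^{\rm can}_{1,e}=\frac{e+2}{e+1}$, and this value is attained by smooth varieties. If moreover $e\geq4$, then
$$\gamma_a(e+1)\leq s^{\rm can}_{a,e}\leq\gamma_a(e-2).$$
\item[(3)] If $e$ is odd, then $\kappa_a\leq s_{a,e}\leq\kappa_a\,\gamma_a(2e)$.
\end{itemize}
\end{thm}

Thus, for the canonical divisor, Barja's constant is not optimal for any such pair $(a,e)$, although it is the best constant independent of $e$. We do not obtain the exact value of $s_{a,e}$ for odd $e$, nor that of $s^{\rm can}_{a,e}$ outside the case $a=1$, $e$ even.

The lower bounds come from the next statement, which needs no assumption on discrepancies and asks for a Cartier canonical divisor only on the fiber.

\begin{thm}\label{ineq}
Let $f\colon X\to A$ be a morphism from a normal projective $n$-fold to an abelian variety, with $a\geq1$ and $e\geq1$. Assume that $K_X$ is $\bQ$-Cartier, nef and $f$-ample, and that $K_F$ is Cartier.
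\begin{itemize}
\item[(1)] If $K_F^e\geq2$, then $K_X^n\geq\kappa_a\,a!\,h^0_f(K_X)$.
\item[(2)] If $K_F^e=1$, then $e$ is even and $K_X^n\geq\gamma_a(e+1)\,a!\,h^0_f(K_X)$.
\end{itemize}
\end{thm}

\begin{rem}
Theorem \ref{ineq} applies to the canonical model of any irregular variety of general type whose Albanese fiber has positive dimension and a Gorenstein canonical model. Some condition on $F$ is necessary: for the products with a curve in \cite[Theorem 4.1]{ETW}, the ratio $K_X^n/h^0_f(K_X)$ is doubly exponentially small in $n$.
\end{rem}

We use the following conventions.
\begin{itemize}
\item[$\circ$] A $\bQ$-Cartier divisor and its pullbacks share the same letter. We write $\sim_\bQ$ and $\equiv$ for $\bQ$-linear and numerical equivalence.
\item[$\circ$] For a compact convex set $Q\subset\bR^m$, $\Vol(Q)$ is $m!$ times its Lebesgue measure. The point $\bR^0$ has $\Vol=1$.
\item[$\circ$] $\eta_a(t_0,\dots,t_m)$ is the sum of all monomials of degree $a$ in $t_0,\dots,t_m$.
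\item[$\circ$] The {\it Khovanskii--Teissier inequality} \cite[\S1.6]{La} says that $u_j\geq u_0^{1-j/i}u_i^{j/i}$ for $u_j=D_1^{j}D_2^{i-j}\cdot N$. Here $D_1,D_2$ are nef divisors on a projective variety, and $N$ is a product of nef divisors of complementary degree.
\end{itemize}

\section{A key inequality for fibrations of degree one}

The theorem below will be applied to the horizontal part of the base locus of $|K_X|$. It is a relative counterpart of the non-negativity of the sectional genus, studied by Fujita \cite{Fu} and H\"oring \cite{Hor}.

\begin{thm}\label{key}
Let $T$ be a normal projective variety of dimension $a+d$, where $a\geq 1$ and $d\geq0$. Let $T\to B_0$ be a surjective morphism with connected fibers onto a normal $a$-fold which admits a finite morphism to an abelian variety $A$. Let $\nu\colon T'\to T$ and $B\to B_0$ be resolutions such that $\pi\colon T'\to B$ is a morphism. Let $M$ be a nef divisor on $B$ and $L$ an ample $\bQ$-Cartier $\bQ$-divisor on $T$. Assume that:
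\begin{itemize}
\item[(i)] $L$ is Cartier near a general fiber $G$ of $T\to B_0$, and $L^d\cdot G=1$;
\item[(ii)] $K_{T'}+M+\Xi\equiv\lambda L$ for a rational number $\lambda>0$ and a $\bQ$-divisor $\Xi$ with $\nu_*\Xi\geq0$.
\end{itemize}
Then the intersection numbers $\zeta_i:=L^{d+i}M^{a-i}$ on $T'$ satisfy
\begin{equation}\label{ratio}
(\lambda+d)\,\zeta_i\geq\zeta_{i-1}\qquad(1\leq i\leq a).
\end{equation}
\end{thm}

\begin{proof}
We are free to replace $B$ and $T'$ by higher resolutions. We first find a nef $\bQ$-divisor $P$ on $T'$ with two properties:
\begin{gather}
K_{T'}+(d+1)L-P\ \text{ is pseudo-effective},\label{P1}\\
P\cdot L^{d+i-1}M^{a-i}\geq\zeta_i\qquad(1\leq i\leq a).\label{P2}
\end{gather}
Let $G'$ be a general fiber of $\pi$.
\smallskip

{\bf Case 1.} Either $d=0$, or $H^0(G',K_{G'}+jL)\neq0$ for some $1\leq j\leq d$.

Take $P=L$. We must show that $K_{T'}+dL$ is pseudo-effective. If it is not, choose a small ample $\bQ$-divisor $H$ and a klt boundary $\Lambda\sim_\bQ dL+H$ such that $K_{T'}+\Lambda$ is not pseudo-effective. By \cite[Corollary 1.3.3]{BCHM}, some $(K_{T'}+\Lambda)$-MMP ends with a Mori fiber space $T''\to S$. The map $T''\dashrightarrow A$ is a morphism because $T''$ has rational singularities. The extremal ray is spanned by a rational curve, so all curves in the fibers of $T''\to S$ are contracted in $A$.

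General complete intersection curves in general fibers of $T''\to S$ lie in the open set where $T''\dashrightarrow T'$ is an isomorphism onto its image. They give a covering family of curves on $T'$, contracted by $\pi$, on which $K_{T'}+dL$ is negative. This is impossible if $d=0$. If $d>0$, it contradicts the effectivity of $K_{G'}+jL$.
\smallskip

{\bf Case 2.} $d\geq1$ and $H^0(G',K_{G'}+jL)=0$ for all $1\leq j\leq d$.

By \cite[Theorem 2.2]{Fu}, these vanishings imply that $L|_{G'}$ is the pullback of $\cO(1)$ under a birational morphism $G'\to\bP^d$. Since $G$ is normal and $L|_G$ is ample, $(G,L|_G)\cong(\bP^d,\cO(1))$.

Choose $B$ so that the main component $T^\flat$ of $T\times_{B_0}B$ is flat over $B$, with projection $\pi^\flat$. Then $T'$ maps to $T^\flat$. Put $c:=\pi^\flat_*(L^{d+1})$. For a smooth projective curve $C\to B$ we have $c\cdot C=L^{d+1}\cdot(T^\flat\times_BC)\geq0$, so $c$ is nef. We claim that $P=\pi^*c$ works.

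For $N$ large and divisible, $\mathcal E_N:=\pi^\flat_*\cO(NL)$ is locally free of rank $r_N=\binom{N+d}{d}$ and commutes with base change. Riemann--Roch over curves gives
\begin{equation}\label{limit}
\frac{(d+1)!}{N^{d+1}}\,c_1(\mathcal E_N)\longrightarrow c\quad\text{in }N^1(B)_\bR.
\end{equation}
Let $\mathcal F$ be the kernel of $d\pi$ and set $K_{\mathcal F}=-c_1(\mathcal F)$. Outside a set of codimension at least two, $\mathcal F$ is a regular foliation. There the $N$-jets of $NL$ along the leaves form a bundle with graded pieces $\mathrm{Sym}^j\mathcal F^\vee\otimes\cO(NL)$, $0\leq j\leq N$. It has rank $r_N$ and determinant
$$\frac{Nr_N}{d+1}\big(K_{\mathcal F}+(d+1)L\big).$$
Functions on $B$ are constant along the leaves, so taking jets is an $\cO$-linear map from $\pi^*\mathcal E_N$ to this bundle. It is generically an isomorphism, since a polynomial of degree at most $N$ is determined by its $N$-jet. Its determinant, the Wronskian, shows that
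$$\frac{Nr_N}{d+1}\big(K_{\mathcal F}+(d+1)L\big)-\pi^*c_1(\mathcal E_N)$$
is effective. The conormal sheaf of $\mathcal F$ contains $\pi^*\Omega_B$, so $K_{T'}-K_{\mathcal F}-\pi^*K_B$ is effective. Also $K_B$ is effective, because $B$ is generically finite over its image in $A$. Together with \eqref{limit}, this proves \eqref{P1}.

For \eqref{P2}, consider the irreducible variety $T^\flat\times_BT^\flat$ with the two pullbacks $L_1,L_2$ of $L$. Put
$$u_j:=L_1^{d+j}L_2^{d+i-j}M^{a-i}\qquad(0\leq j\leq i).$$
Flat base change and (i) give $u_0=u_i=\zeta_i$ and $u_1=P\cdot L^{d+i-1}M^{a-i}$. Hence $u_1\geq\zeta_i$ by the Khovanskii--Teissier inequality.
\smallskip

We now conclude in both cases. For rational $\epsilon>0$, \eqref{P1} and the bigness of $L$ give an effective $\bQ$-divisor $E\equiv K_{T'}+(d+1+\epsilon)L-P$. By (ii),
$$E+\Xi\equiv(\lambda+d+1+\epsilon)L-M-P.$$
So $-(E+\Xi)$ is $\nu$-nef, and $\nu_*(E+\Xi)\geq0$. The negativity lemma \cite[Lemma 3.39]{KM} gives $E+\Xi\geq0$. Intersecting with $L^{d+i-1}M^{a-i}$, using \eqref{P2} and letting $\epsilon\to0$, we get \eqref{ratio}.
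\end{proof}

\section{Canonical sections along a flag}

\subsection{The setting}\label{set}

Let $(X,f)$ be as in Theorem \ref{ineq}, and let $X\to B_0$ be the fibration in the Stein factorization of $f$. Then $F$ is the fiber over a general point $b\in B_0$. It is normal, and $\cO_X(K_X)|_F\cong\cO_F(K_F)$, so $K_X$ is Cartier near $F$. Assume that $p_g:=h^0(X,K_X)>0$.

Fix a very ample divisor $\Theta$ on $A$ and put
$$L:=K_X+a f^*\Theta,\qquad V:=H^0(X,K_X)\cdot H^0(A,\Theta)^a\subset H^0(X,L).$$
The divisor $L$ is ample, since $K_X$ is nef and $f$-ample. Let $W$ be the closure of the image of $X$ under the rational map defined by $V$.

The spaces $V$ and $H^0(X,K_X)$ have the same image $U\subset H^0(F,K_F)$. Let $k$ be the dimension of the image of $F$ under the map defined by $U$, and write $\dim U=k+s$. Then $s\geq1$, with $s=1$ if $k=0$, and $\dim W=a+k$. Let $M_F$ be the moving part of $U$ on a resolution $F'$ of $F$ where it is free. A nondegenerate $k$-fold in $\bP^{k+s-1}$ has degree at least $s$, and $K_F$ is ample and Cartier. Hence
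\begin{equation}\label{degs}
K_F^e\geq K_F^{e-k}M_F^k\geq s.
\end{equation}

\subsection{The flag and its values}\label{flag}

Suppose $k\geq1$. By Bertini's theorem, the moving parts of $k-1$ general elements of $U$ cut out a chain of smooth irreducible subvarieties
$$F'=F'_0\supset F'_1\supset\cdots\supset F'_{k-1}.$$
The last one maps onto a nondegenerate curve in $\bP^s$. Let $F'_k$ be a connected component of a general fiber of this map. We complete the chain to a flag, smooth at a general point $x\in F_k'$. If $k=0$, we take any flag which is smooth at a general point $x\in F'$. Since $F'\to F$ is an isomorphism near $x$, the images $F_j$ form a flag on $F$.

Let $\varepsilon_1,\dots,\varepsilon_e$ be the standard basis of $\bZ^e$. The $k-1$ chosen sections have values $\varepsilon_1,\dots,\varepsilon_{k-1}$ under the valuation of this flag. The vanishing sequence of a nondegenerate curve in $\bP^s$ at a general point is $0,1,\dots,s$. So the set of values of $U$ is
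$$\Gamma=\{\varepsilon_1,\dots,\varepsilon_{k-1}\}\cup\{0,\varepsilon_k,2\varepsilon_k,\dots,s\varepsilon_k\}$$
if $k\geq1$, and $\Gamma=\{0\}$ if $k=0$.

Choose $\theta_0,\dots,\theta_a\in H^0(A,\Theta)$ such that $\theta_0(b)\ne0$ and the functions $t_i=\theta_i/\theta_0$ are local coordinates centered at $b$. The components through $x$ of $\{t_1=\dots=t_i=0\}$, followed by the $F_j$, form a flag on $X$. Let $v$ be its valuation, with values in $\bZ^a\times\bZ^e$.

Pick $\sigma_i\in H^0(X,K_X)$ restricting to a basis of $U$. As $b$ is general, every canonical section can be written as $\sum g_i\sigma_i$ with $g_i\in\cO_{B_0,b}$. The coefficient of its lexicographically lowest monomial in $t_1,\dots,t_a$ is therefore an element of $U$. It follows that
\begin{equation}\label{count}
v\big(H^0(X,K_X)\setminus\{0\}\big)=\bigcup_{p\in\Gamma}S_p\times\{p\},\qquad\sum_{p\in\Gamma}|S_p|=p_g,
\end{equation}
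for finite sets $S_p\subset\bZ^a$ containing $0$.

Let $\delta\subset\bR^a$ be the standard simplex. Multiplying by monomials in the $\theta_i$, we see that the values of $V$ include the set
$$\Omega:=\bigcup_{p\in\Gamma}\big(S_p+(a\delta\cap\bZ^a)\big)\times\{p\}.$$
Since $a\delta\supset[0,1]^a$, the slice of $\conv\Omega$ over $p$ contains $S_p+[0,1]^a$. Thus
\begin{equation}\label{slice}
\Vol\big((\conv\Omega)_p\big)\geq a!\,|S_p|\qquad(p\in\Gamma).
\end{equation}

\subsection{A convexity lemma}

\begin{lem}\label{convex}
Let $\Delta\subset\bR^a\times\bR^m$ be compact and convex, with projection $Q\subset\bR^m$. The function $\rho(p):=\Vol(\Delta_p)^{1/a}$ is concave on $Q$. If $\mathcal T$ is a finite family of $m$-simplices in $Q$ with disjoint interiors, then
$$\Vol(\Delta)\geq\sum_{\tau=[p_0,\dots,p_m]\in\mathcal T}\Vol(\tau)\,\eta_a\big(\rho(p_0),\dots,\rho(p_m)\big).$$
\end{lem}

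\begin{proof}
Concavity is the Brunn--Minkowski inequality. We have $\Vol(\Delta)=\frac{(a+m)!}{a!}\int_Q\rho^a$. On $\tau$, the function $\rho$ dominates the affine function $\ell$ which agrees with it at the vertices. Expanding $\ell^a$ in barycentric coordinates gives
$$\frac{(a+m)!}{a!}\int_\tau\ell^a=\Vol(\tau)\,\eta_a\big(\ell(p_0),\dots,\ell(p_m)\big).\qedhere$$
\end{proof}

The following consequence is a version of Barja's inequality for a single linear system.

\begin{cor}\label{degW}
If $s=1$, then $\deg W\geq a!\,p_g$.
\end{cor}

\begin{proof}
Here $\Gamma$ is the vertex set of the standard simplex of $\bR^k$. The set $\Omega\subset\bZ^{a+k}$ contains $0$ and the standard basis. The Hilbert function of $W$ in degree $N$ is at least the cardinality of the $N$-fold sum of $\Omega$. By Khovanskii's theorem on sumsets \cite[\S1]{KK}, that cardinality is asymptotic to $\Vol(\conv\Omega)N^{a+k}/(a+k)!$. Finally, $\Vol(\conv\Omega)\geq a!\,p_g$ by Lemma \ref{convex}, \eqref{count} and \eqref{slice}.
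\end{proof}

\section{Proof of Theorem \ref{ineq}}

We keep the notation of the previous section. We first bound $L^n$ in terms of $p_g$, and then remove $\Theta$.

\subsection{The case $K_F^e\geq2$}\label{big}

\begin{prop}\label{vol2}
If $K_F^e\geq2$, then $L^n\geq\kappa_a\,a!\,p_g$.
\end{prop}

\begin{proof}
Let $\Delta\subset\bR^a\times\bR^e$ be the Newton--Okounkov body of $L$ for our flag. It contains $\Omega$, and $\Vol(\Delta)=L^n$ by \cite[Theorem A]{LM}. Let $Q_j$ be the body of $L|_{F_j}$, placed in the span of $\varepsilon_{j+1},\dots,\varepsilon_e$. Since $L$ is ample, $0\in Q_j$ and $\{0\}\times Q_j\subset\Delta$. Moreover $\Vol(Q_j)=K_F^{e-j}\cdot F_j$ is a positive integer.

Let $\rho$ be the function of Lemma \ref{convex}. By \eqref{count} and \eqref{slice}, it is enough to prove
\begin{equation}\label{goal}
\Vol(\Delta)\geq\kappa_a\sum_{p\in\Gamma}\rho(p)^a.
\end{equation}
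We shall triangulate the $Q_j$ as if they were polytopes. This is justified by approximating them from inside by polytopes containing $\Gamma\cap Q_j$, and passing to the limit.

If $k=0$, triangulate $Q_0$ by simplices with vertex $0$. Then $\Vol(\Delta)\geq2\rho(0)^a$, which proves \eqref{goal}.

Let $k\geq1$. The Khovanskii--Teissier inequality and \eqref{degs} give
$$\Vol(Q_{k-1})=K_F^{e-k+1}M_F^{k-1}\geq2^{1/k}>1.$$
Rounding up, $\Vol(Q_{k-1})\geq2$. Joining a full-dimensional simplex of $Q_{k-1}$ to $\varepsilon_1,\dots,\varepsilon_{k-1}$ gives an $e$-simplex with the same $\Vol$. We apply Lemma \ref{convex} to such joins. Put
$$\rho_j:=\rho(j\varepsilon_k),\qquad\mu:=\sum_{i<k}\rho(\varepsilon_i)^a.$$
We need two elementary facts about non-negative numbers:
\begin{align}
\eta_a(t,t')&\geq(2-2^{1-a})\,t^a+t'^a&&\text{if }t'\geq t/2,\label{el1}\\
(2-2^{1-a})E+2I&\geq\kappa_a(E+I)&&\text{if }I\geq2^{-a}E.\label{el2}
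\end{align}
The first follows by comparing terms. In the second, the difference of the two sides equals $(2-\kappa_a)(I-2^{-a}E)$.
\smallskip

{\bf Case \ref{big}.1.} $s\geq2$.

Triangulate $Q_k$ by simplices $\conv(0,\tau')$. The simplices
$$\conv\big(j\varepsilon_k,(j+1)\varepsilon_k,\tau'\big),\qquad0\leq j<s,$$
lie in $Q_{k-1}$ and have disjoint interiors. Since $\Vol(Q_k)\geq1$, we obtain
$$\Vol(\Delta)\geq s\mu+\sum_{j=0}^{s-1}\eta_a(\rho_j,\rho_{j+1}).$$
Put $E=\rho_0^a+\rho_s^a$ and $I=\sum_{0<j<s}\rho_j^a$. Concavity gives $\rho_1\geq\rho_0/2$ and $\rho_{s-1}\geq\rho_s/2$. When $s=2$ it gives $\rho_1\geq(\rho_0+\rho_2)/2$. So $I\geq2^{-a}E$ for every $s\geq2$. By \eqref{el1}, the sum above is at least $(2-2^{1-a})E+2I$. Now \eqref{el2} gives \eqref{goal}.
\smallskip

{\bf Case \ref{big}.2.} $s=1$ and $\rho_1\leq\rho_0/2$.

Triangulate $Q_{k-1}$ by simplices with vertex $0$. Then
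$$\Vol(\Delta)\geq2\mu+2\rho_0^a\geq\kappa_a(\mu+\rho_0^a+\rho_1^a).$$

{\bf Case \ref{big}.3.} $s=1$ and $\rho_1\geq\rho_0/2$.

The $k$th coordinate is non-negative on $Q_{k-1}$, and the facet where it vanishes contains $Q_k$. Triangulate this facet by simplices with vertex $0$, triangulate the other facets arbitrarily, and take cones with apex $\varepsilon_k$. The nondegenerate simplices so obtained have total volume at least $2$, and all have $\varepsilon_k$ as a vertex. Those which also have $0$ as a vertex have total volume at least $1$. Therefore
$$\Vol(\Delta)\geq2\mu+\rho_1^a+\eta_a(\rho_0,\rho_1).$$
We conclude by \eqref{el1} and \eqref{el2}, with $E=\rho_0^a$ and $I=\rho_1^a$.
\end{proof}

\subsection{The case $K_F^e=1$}

Here we estimate the volume along a chain of subvarieties cut out by moving divisors, as in \cite[Theorem 2.1(2)]{CEW}, and apply Theorem \ref{key} to the base locus at the end of the chain.

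\begin{prop}\label{vol1}
If $K_F^e=1$, then $L^n\geq\gamma_a(e+1)\,a!\,p_g$.
\end{prop}

\begin{proof}
By \eqref{degs}, $s=1$. So $U$ defines a dominant map $F\dashrightarrow\bP^k$. Let $D_1,\dots,D_{k+1}$ be the divisors of general elements of $V$. These elements restrict to a basis of $U$.
\smallskip

{\bf Step 1.} {\it The chain.}

An effective cycle of degree one with respect to an ample Cartier divisor is a single subvariety with multiplicity one. By induction on $j\leq\min\{k+1,e\}$, the intersection $F\cap D_1\cap\dots\cap D_j$ is therefore irreducible of codimension $j$, with degree one and intersection multiplicity one. Indeed, for $j\leq k$ it is not contained in the base locus of $U$, so $D_{j+1}$ meets it properly.

If $k=e$, then $U$ is free and gives a finite birational morphism $F\to\bP^e$. This is an isomorphism, which contradicts the ampleness of $K_F$. Hence
$$d:=e-k-1\geq0.$$

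For $j\leq k+1$, let $Y_j$ be the unique component of $D_1\cap\dots\cap D_j$ that dominates $B_0$. We obtain
$$X=Y_0\supset Y_1\supset\cdots\supset Y_k\supset Y_{k+1},$$
where $Y_{k+1}$ is the horizontal part of the base locus of $V$. At the generic point of $Y_{k+1}\cap F$, the equations of the $D_i$ generate a parameter ideal of multiplicity one in the local ring of $F$. By Nagata's criterion \cite[Theorem 40.6]{Na}, an unmixed local ring of multiplicity one is regular. Our ideal then has colength one, so it is the maximal ideal. Consequently, at a general point of $Y_{k+1}$, the variety $X$ is smooth and the $D_i$ are smooth and transversal.

Since $L$ is ample and $D_{j+1}\cdot Y_j\geq Y_{j+1}$, we have
\begin{equation}\label{chain}
L^n\geq L^{n-k}\cdot Y_k.
\end{equation}

{\bf Step 2.} {\it The degree of $Y_k$.}

The restriction of $V$ to a general fiber of $Y_k\to B_0$ is one-dimensional. Hence $Y_k\dashrightarrow W$ factors through $B_0$. On a suitable resolution $B$ of $B_0$, the induced map is given by a free divisor $M$. By Bertini's theorem, $D_1\cap\dots\cap D_k$ is irreducible away from the base locus of $V$. So the image of $B$ is a general linear section of $W$ of dimension $a$. Corollary \ref{degW} gives
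\begin{equation}\label{Ma}
M^a\geq\deg W\geq a!\,p_g.
\end{equation}

Take a resolution $Y'\to Y_k$ which maps to $B$ and on which the strict transform $T'$ of $Y_{k+1}$ is smooth. The pullback of $D_{k+1}$ to $Y'$ is $M'+Z$. Here $M'\sim M$ is a general member of a free linear system, and $Z\geq T'$ is a $\bQ$-divisor independent of $D_{k+1}$.

Put $\zeta_i:=L^{d+i}M^{a-i}\cdot T'$. The general fibers of $Y'$ and $T'$ over $B$ have degree one, so $L^{d+1}M^a\cdot Y'=\zeta_0=M^a$. Since $L\equiv M+Z$ on $Y'$,
\begin{equation}\label{tele}
L^{n-k}\cdot Y_k=L^{d+1}M^a\cdot Y'+\sum_{i=1}^aL^{d+i}M^{a-i}\cdot Z\geq\sum_{i=0}^a\zeta_i.
\end{equation}

{\bf Step 3.} {\it Adjunction.}

We use the effectivity of the different \cite[\S4.1]{Kol}. It says the following. Let $S$ be a prime divisor on a normal variety $Y$, and let $\Lambda\geq0$ be a $\bQ$-divisor not containing $S$, with $K_Y+S+\Lambda$ $\bQ$-Cartier. Then the restriction of $K_Y+S+\Lambda$ to the normalization $S^\nu$ is $K_{S^\nu}+\mathrm{Diff}(\Lambda)$, and $\mathrm{Diff}(\Lambda)\geq0$.

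Apply this successively along the chain, starting with $\Lambda_0=0$. We get effective $\bQ$-divisors $\Lambda_{j+1}=\mathrm{Diff}(\Lambda_j+D_{j+1}|_{Y_j^\nu}-Y_{j+1})$ such that
$$K_{Y_j^\nu}+\Lambda_j\sim_\bQ(K_X+jL)|_{Y_j^\nu}\qquad(0\leq j\leq k+1).$$
Each step is allowed: by the transversality in Step 1, $\Lambda_j$ vanishes near a general point of $Y_{k+1}$, so it does not contain $Y_{j+1}$.

Let $T=Y_{k+1}^\nu$, with the resolution $\nu\colon T'\to T$. Write the pullback of $K_{Y_k^\nu}+\Lambda_k+D_{k+1}$ to $Y'$ as $K_{Y'}+T'+M'+\Xi_0$. The divisor $\Xi_0$ does not contain $T'$ and does not depend on $D_{k+1}$. We have
$$\nu_*\big((M'+\Xi_0)|_{T'}\big)=\Lambda_{k+1}\geq0.$$
As $M'$ is general in a free system, $M'|_{T'}$ and $\Xi_0|_{T'}$ have no common component. Hence $\nu_*(\Xi_0|_{T'})\geq0$. Let $\Xi$ be the sum of $\Xi_0|_{T'}$ and the pullback of a general member of $|a\Theta|$. Then
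$$K_{T'}+M+\Xi\equiv(k+2)L,\qquad\nu_*\Xi\geq0.$$

Theorem \ref{key} applies with $\lambda=k+2$, and $\lambda+d=e+1$. Thus $\zeta_i\geq(e+1)^{-i}M^a$ for $0\leq i\leq a$. The proposition follows from \eqref{chain}, \eqref{Ma} and \eqref{tele}.
\end{proof}

\subsection{Passing to \'etale covers}

Let $c=\kappa_a$ if $K_F^e\geq2$, and $c=\gamma_a(e+1)$ if $K_F^e=1$. Propositions \ref{vol2} and \ref{vol1} give
\begin{equation}\label{finite}
(K_X+af^*\Theta)^n\geq c\,a!\,h^0(X,K_X),
\end{equation}
which is also true when $h^0(X,K_X)=0$.

We finish with Pardini's covering argument \cite{Pa}. Let $q=\dim A$, and let $f_N\colon X_N\to A$ be the base change of $f$ by multiplication by $N$. Then $X_N\to X$ is \'etale of degree $N^{2q}$, and
$$h^0(X_N,K_{X_N})=\sum_{\alpha\in\Pic^0(A)[N]}h^0(X,\cO_X(K_X)\otimes f^*\alpha)\geq N^{2q}h^0_f(K_X).$$
The pullback of $f^*\Theta$ to $X_N$ is numerically equivalent to $N^2f_N^*\Theta$. Every connected component of $X_N$ satisfies our assumptions, with the same $a$, $e$ and $K_F^e$. Summing \eqref{finite} over the components and dividing by $N^{2q}$, we find
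$$\Big(K_X+\frac a{N^2}f^*\Theta\Big)^n\geq c\,a!\,h^0_f(K_X).$$
Letting $N\to\infty$ gives both inequalities of Theorem \ref{ineq}.

It remains to check the parity. On $F'$ we have $eK_F^e=(K_{F'}+(e-1)K_F)K_F^{e-1}$. This number is even, because the sectional genus of a line bundle is an integer \cite{Fu}. So $K_F^e=1$ forces $e$ to be even. Theorem \ref{ineq} is proved. \qed

\begin{cor}\label{lower}
Let $e\geq2$. Then $s_{a,e}\geq\gamma_a(e+1)$. If $e$ is odd, then $s_{a,e}\geq\kappa_a$.
\end{cor}

\begin{proof}
We only need $\kappa_a\geq\gamma_a(3)$. For $a=1$ both sides equal $\frac43$. For $a\geq2$ we have $\kappa_a\geq\frac85>\frac32>\gamma_a(3)$.
\end{proof}

\section{Extremal examples}

\subsection{A construction}\label{constr}

We use families of weighted hypersurfaces of volume one. For earlier fibrations of this kind, see Kobayashi \cite{Kob}, Chen--Lai \cite{CL}, Hu--Zhang \cite{HZ1} and Coughlan--Pignatelli \cite{CP}.

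Let $m\geq2$ be even and let $\Sigma$ be a smooth projective variety. Take free divisors $A_0,\dots,A_{m-1},C$ on $\Sigma$ such that $A_0-C$ is effective and
$$(m+1)C\sim K_\Sigma+\textstyle\sum_iA_i.$$
Consider the graded symmetric algebra generated by the $\cO(A_i)$ in degree $1$, by $\cO(2C)$ in degree $2$ and by $\cO((m+3)C)$ in degree $m+3$. Its relative Proj is a $\bP(1^m,2,m+3)$-bundle over $\Sigma$, with tautological class $H$ and coordinates $x_0,\dots,x_{m-1},y,z$. Define
$$X:\quad z^2=\Phi(x,y),$$
where $\Phi$ is a general section of $(2m+6)(H-C)$ not involving $z$. The coefficient of $x^Iy^j$ in $\Phi$ is a section of
\begin{equation}\label{coef}
\sum_iI_i(A_i-C)\sim\sum_i(I_i-2)A_i+(2j-4)C-2K_\Sigma.
\end{equation}
In particular, the coefficient of $y^{m+3}$ is a nonzero constant.

Since $2$ and $m+3$ are coprime, $H$ is Cartier on $X$, and $X$ is smooth along the section $S=X\cap\{x=0\}$. Both $2H$ and $(m+3)H$ are free on $X$. Adjunction gives $K_X=H$, and the direct image of $\cO_X(K_X)$ on $\Sigma$ is $\bigoplus\cO(A_i)$. We have $\prod(H-A_i)=[S]$ on $X$ and $H|_S=C$. Therefore
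\begin{equation}\label{volume}
K_X^{\dim X}=\eta_{\dim\Sigma}(A_0,\dots,A_{m-1},C).
\end{equation}

Let $P^\circ$ be the open set $\{x\neq0\}$ of the $\bP(1^m,2)$-bundle with coordinates $x,y$. It is smooth, and $X\setminus S$ is its double cover branched along $R=\{\Phi=0\}$. The linear system of $R$ has no fixed component, since both $y^{m+3}$ and $x_0^{2m+6}$ occur. So $R$ is reduced and $X$ is normal.

Let $\mathfrak b$ be the base ideal of this system. By \cite[Proposition 9.2.26]{La} and \cite[Proposition 5.20]{KM}, $X$ is log canonical if $(P^\circ,\mathfrak b^{1/2})$ is log canonical. Likewise $X$ is klt, hence canonical, if that pair is klt.

\begin{lem}\label{lc}
If $|-K_\Sigma|$ contains a reduced simple normal crossing divisor, possibly zero, then $X$ is log canonical.
\end{lem}

\begin{proof}
Let $w$ be an equation of this divisor. By \eqref{coef}, the coefficient of $x_l^2y^2\prod x_i^2$ is a section of $2A_l-2K_\Sigma$, and $A_l$ is free. So $\mathfrak b$ contains $(wy\prod x_i)^2$ on $\{x_l\neq0\}$. This is the square of a reduced normal crossing equation.
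\end{proof}

\subsection{The examples}

Let $A$ be an abelian variety of dimension $a$ and $D$ a very ample divisor on it. In each example $f$ is the natural map to $A$.

\begin{exmp}\label{ex1}
Let $e$ be even. Take $\Sigma=A$, $m=e$, $C=D$, $A_0=(e+1)D$ and $A_i=0$ for $i\geq1$. By Lemma \ref{lc}, $X$ is log canonical. We have
$$a!\,h^0_f(K_X)=A_0^a,\qquad K_X^n=\eta_a(A_0,C)=\gamma_a(e+1)\,A_0^a.$$
\end{exmp}

\begin{exmp}\label{ex2}
Let $e$ be even and $a=1$. Take $\Sigma=A$, $m=e$, $C=eD$ and $A_i=(e+1)D$ for all $i$. Then $\mathfrak b$ is trivial, so $X$ is smooth, and $K_X$ is ample. We have
$$h^0_f(K_X)=e(e+1)\deg D,\qquad K_X^n=e(e+2)\deg D.$$
\end{exmp}

\begin{exmp}\label{ex3}
Let $e\geq4$ be even. Take $\Sigma=A$, $m=e$, $A_i=\alpha_iD$ and $C=(e-1)\alpha_1D$, where
$$\alpha_i=2^{e-1-i}\quad(1\leq i\leq e-1),\qquad\alpha_0=(e^2-3)\alpha_1+1.$$
We check that $X$ is canonical. The base locus lies in $\{x_0=y=0\}$. Consider the monomials
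$$g_0=x_0^2\,y\,x_1^{2e+2},\qquad g_j=x_0^2\,y^2x_1^2\cdots x_{j-1}^2\,x_j\,x_{j+1}^{2e-2j+1}\quad(1\leq j\leq e-2).$$
By \eqref{coef}, their coefficients are sections of $2D$ and of $\big((2e-2j-5)\alpha_{j+1}+2\big)D$, respectively. These are positive multiples of $D$, so all the $g_j$ lie in $\mathfrak b$.

At a base point, let $l\geq1$ be the least index with $x_l\neq0$. By Howald's theorem \cite{How}, it suffices to show the following. If $x_0,y,x_1,\dots,x_{l-1}$ are given non-negative weights with sum $\omega$, and each of $y^{e+3},g_0,\dots,g_{l-1}$ has weight at least $2\omega$, then $\omega=0$. Now $g_{l-1},\dots,g_1$ force in turn that $x_{l-1},\dots,x_1$ have weight zero. Then $g_0$ forces the same for $y$, and $y^{e+3}$ forces it for $x_0$. So $X$ is canonical.

Finally, $C+\sum_{i\geq1}A_i=\big((e+1)\alpha_1-1\big)D$ and $(e+1)\alpha_1-1\leq\alpha_0/(e-2)$. By \eqref{volume},
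$$K_X^n\leq\gamma_a(e-2)\,A_0^a\leq\gamma_a(e-2)\,a!\,h^0_f(K_X).$$
\end{exmp}

\begin{exmp}\label{ex4}
Let $e\geq3$ be odd. Let $\Sigma=\bP_A(\cO\oplus\cO(eD))$, with tautological class $\xi$. Then $-K_\Sigma=2\xi-eD$ is the sum of two disjoint sections. Take $m=e-1$, $C=D$, $A_0=2\xi$ and $A_i=0$ for $i\geq1$. By Lemma \ref{lc}, $X$ is log canonical. We have
\begin{align*}
a!\,h^0_f(K_X)&=(2^a+1)e^aD^a,\\
K_X^n&=\sum_{i=0}^a(2\xi)^{a+1-i}D^i=2^{a+1}\gamma_a(2e)\,e^aD^a.
\end{align*}
To make $K_X$ $f$-ample, replace $X$ by the ample model of $H$ over $A$. This is a crepant birational contraction, so the model is log canonical with the same two invariants. Its canonical divisor is Cartier, because the coprime multiples $2H$ and $(m+3)H$ are free.
\end{exmp}

Corollary \ref{lower} gives all the lower bounds in Theorem \ref{main}, since $s^{\rm can}_{a,e}\geq s_{a,e}$. The upper bounds are given by Example \ref{ex1} for (1), by Examples \ref{ex2} and \ref{ex3} for (2), and by Example \ref{ex4} for (3). This proves Theorem \ref{main}.

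\begin{question}
Fix $a\geq1$. Is $s_{a,e}=\kappa_a\gamma_a(2e)$ for all sufficiently large odd $e$?
\end{question}

\end{document}
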